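\documentclass[11pt,letterpaper,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\n}{{\bf n}}

\begin{document}

\title[Fourier-Pad\'e approximants: a short proof]{A short proof of the rate of convergence of Fourier-Pad\'e approximants for Angelesco systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In this paper we give a short proof of the two theorems of M. Bello-Hern\'andez, G. L\'opez Lagomasino, and J. M\'{\i}nguez-Ceniceros \cite{BLM} on the exact rate of convergence of linear and non-linear Fourier-Pad\'e approximants to an Angelesco system. One argument covers both kinds of approximants. It produces the equilibrium measure along the way, and it uses only basic facts about logarithmic potentials.

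Rows of the Fourier-Pad\'e table were investigated by S. P. Suetin \cite{Sue}. For a single Markov function, A. A. Gonchar, E. A. Rakhmanov, and S. P. Suetin \cite{GRS} described the diagonal approximants by an equilibrium problem, and \cite{BLM} extends their description to several functions. Later work deals with Nikishin systems \cite{LM} and with strong asymptotics for one function and analytic weights \cite{ABY}. We know of no other proof of the theorems of \cite{BLM}.

Let $\Delta_0,\ldots,\Delta_m$ be pairwise disjoint compact intervals of $\R$. For each $k$, let $\sigma_k$ be a finite positive Borel measure whose support $E_k\subset\Delta_k$ has positive logarithmic capacity. The Markov functions
\[
\widehat\sigma_j(z)=\int\frac{d\sigma_j(x)}{z-x}\,,\qquad j=1,\ldots,m\,,
\]
form an Angelesco system, and $\sigma_0$ defines the Fourier expansions.

Given $\n=(n_1,\ldots,n_m)\in\mathbb{Z}_+^m$, write $N=n_1+\cdots+n_m$. Take real polynomials $Q_\n\not\equiv0$ and $P_{\n,1},\ldots,P_{\n,m}$ with $\deg Q_\n\le N$ and $\deg P_{\n,j}\le N-1$, and put
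\[
e_{\n,j}=\widehat\sigma_j-\frac{P_{\n,j}}{Q_\n}\,.
\]
The vector $(P_{\n,j}/Q_\n)_{j=1}^m$ is a \emph{linear} ($\tau=0$) or a \emph{non-linear} ($\tau=1$) \emph{Fourier-Pad\'e approximant} if
\begin{equation}\label{def}
\int x^k\,Q_\n^{1-\tau}(x)\,e_{\n,j}(x)\,d\sigma_0(x)=0\,,\qquad 0\le k<N+n_j\,,\quad 1\le j\le m\,.
\end{equation}
In the non-linear case it is understood, as it is tacitly in \cite{BLM}, that the fractions have no poles on $\Delta_0$. Linear approximants exist by a count of unknowns. The existence of non-linear ones is \cite[Lemma 5]{BLM}; the theorems concern a given sequence of approximants, and we do not use that lemma.

Let $\sigma$ be a measure with compact support $E\subset\R$ and orthonormal polynomials $\ell_i$. Let $g$ be the Green function of $\overline\C\setminus E$ with pole at $\infty$. We write $\sigma\in{\bf Reg}$ if
\begin{equation}\label{reg}
\lim_{i\to\infty}|\ell_i(z)|^{1/i}=e^{g(z)}
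\end{equation}
locally uniformly outside the convex hull of $E$ (see \cite[Section 3.1]{StT}).

Potentials and mutual energies are denoted by
\[
V^\mu(z)=\int\log\frac1{|z-t|}\,d\mu(t)\,,\qquad I(\mu,\nu)=\int V^\mu\,d\nu\,,
\]
and ``q.e.'' means outside a set of capacity zero. We use the following facts about compactly supported measures (see \cite[Lemma I.1.8]{SaT} and \cite[Chapters 3 and 4]{Ran}).
\begin{itemize}
\item[(A)] Measures of finite energy have finite mutual energies. If $\eta\ne0$ is the difference of two such measures of equal mass, then $I(\eta,\eta)>0$.
\item[(B)] A potential is finite q.e. A measure of finite energy gives no mass to sets of capacity zero. The function $g$ tends to $0$ at q.e.\ point of $E$, and at every point if $E$ is an interval.
\end{itemize}

Set $F_j=E_j$ and $F_{m+j}=E_0$ for $j=1,\ldots,m$, and let $\mathcal C=(c_{j,k})$ be a real symmetric matrix of order $2m$. Consider a vector $\mu=(\mu_1,\ldots,\mu_{2m})$, where $\mu_j$ is a probability measure of finite energy on $F_j$, and its combined potentials $W_j^\mu=\sum_kc_{j,k}V^{\mu_k}$. We call $\mu$ an \emph{equilibrium solution} for $\mathcal C$ if there are constants $\omega_j^\mu$ such that, for $j=1,\ldots,2m$,
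\begin{equation}\label{equil}
W_j^\mu\ge\omega_j^\mu\quad\text{q.e.\ on }F_j\,,\qquad W_j^\mu=\omega_j^\mu\quad\mu_j\text{-a.e.}
\end{equation}

\begin{lem}\label{unique}
A positive definite matrix has at most one equilibrium solution.
\end{lem}

Let $\B$ be the matrix of order $m$ with $2$ on the diagonal and $1$ elsewhere, and let $\mathcal I$ be the identity. Throughout, $\Lambda$ is an infinite set of multi-indices along which $n_j/N\to p_j>0$ for $j=1,\ldots,m$. The matrices $\mathcal C_1$ and $\mathcal C_2$, which are given entry by entry in \cite{BLM}, are
\[
\mathcal C_{1+\tau}=\mathcal D\begin{pmatrix}\B&-\mathcal I\\-\mathcal I&2\B^{-\tau}\end{pmatrix}\mathcal D\,,\qquad
\mathcal D=\operatorname{diag}(p_1,\ldots,p_m,1+p_1,\ldots,1+p_m)\,.
\]
(The entries of $\B^{-1}$ are $\delta_{jk}-\frac1{m+1}$.) Both are positive definite, because $\B\ge\mathcal I$ and
\[
x^t\B x-2x^ty+2y^t\B^{-\tau}y=|\B^{1/2}x-\B^{-1/2}y|^2+y^t(2\B^{-\tau}-\B^{-1})y\,.
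\]

\begin{thm}\label{linear}
Let $\sigma_0,\ldots,\sigma_m\in{\bf Reg}$, and let $e_{\n,j}$, $\n\in\Lambda$, be the errors of the linear Fourier-Pad\'e approximants. Then $\mathcal C_1$ has a unique equilibrium solution $\overline\mu$, and for $j=1,\ldots,m$
\begin{equation}\label{rate}
\lim_{\n\in\Lambda}|e_{\n,j}(z)|^{1/N}=G_j(z):=\exp\left(\frac{W_j^{\overline\mu}(z)-\omega_j^{\overline\mu}}{p_j}\right)
\end{equation}
uniformly on compact subsets of $\C\setminus\bigcup_{k=0}^m\Delta_k$. With $z\,e_{\n,j}(z)$ in place of $e_{\n,j}(z)$, the limit is uniform in a neighborhood of $\infty$.
\end{thm}

\begin{thm}\label{nonlinear}
The conclusions of Theorem \ref{linear} hold for every sequence of non-linear Fourier-Pad\'e approximants indexed by $\Lambda$, with $\mathcal C_2$ in place of $\mathcal C_1$.
\end{thm}

\begin{cor}
In both cases $P_{\n,j}/Q_\n\to\widehat\sigma_j$ uniformly on compact subsets of $\{z\in\overline\C\setminus\bigcup_k\Delta_k:G_j(z)<1\}$, and $P_{\n,j}/Q_\n\to\infty$ at the points of $\C\setminus\bigcup_k\Delta_k$ where $G_j>1$.
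\end{cor}

These are Theorems 1 and 2 of \cite{BLM} and their corollaries, with two necessary corrections. The equilibrium problem is posed on the supports, and the point $\infty$ is treated separately. A reader interested only in the case $E_k=\Delta_k$ may read ``everywhere'' for ``q.e.''\ in Sections \ref{s2} and \ref{s3}.

The proof in \cite{BLM} rests on the asymptotic theorem for orthogonal polynomials with varying weights (\cite{GR}, \cite[Theorem 3.3.3]{StT}) and on the theory of vector equilibrium in \cite{NS}. It treats the two kinds of approximants separately, with a computation of principal minors for each and a balayage argument for the second. We keep the reduction to orthogonal polynomials from \cite{GRS,BLM}, and the use of $\B^{-1}$ from \cite{BLM}. The asymptotic analysis is then reduced to two pointwise estimates of one integral, proved in Lemma \ref{two}. They give the equilibrium conditions and the constant in \eqref{rate} at the same time, so no extremal problem has to be solved.

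The conclusion of Lemma \ref{two} is that of the theorem on varying weights just mentioned, and the devices in its proof have precedents. Rakhmanov \cite[Section 2.4]{Rak} obtains the zero distribution directly from orthogonality, arguing by contradiction, and division by two nearby zeros is used in that way by N. R. Ikonomov and S. P. Suetin \cite{IS}. Replacing a weight by a power of a polynomial is familiar from weighted Bernstein-Markov inequalities (see \cite[Section 3.2]{StT} and \cite{BLPW}). The proof of Lemma \ref{unique} is the usual energy argument, as in \cite[Chapter 5]{NS} and \cite[Section 4]{BLM}.

Section \ref{s2} proves Theorem \ref{linear}, keeping $\tau\in\{0,1\}$ arbitrary until the last step. Section \ref{s3} adds the one observation needed for Theorem \ref{nonlinear}. Section \ref{s4} proves Lemma \ref{unique} and explains the two corrections.

\section{Proof of Theorem \ref{linear}}\label{s2}

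We drop the index $\n$ from the notation. Recall that a real continuous function on an interval has at least $d$ distinct zeros there if it is orthogonal to all polynomials of degree less than $d$ with respect to a positive measure with infinite support in that interval. Otherwise, multiplication by the polynomial vanishing at its sign changes would give a function of constant sign with finitely many zeros and integral zero.

By \eqref{def}, we can therefore choose $N+n_j$ distinct zeros of $Q^{1-\tau}e_j$ in $\Delta_0$. They are also zeros of $Q\widehat\sigma_j-P_j$. Let $w_j$ be the monic polynomial with these zeros.

\begin{lem}\label{orth}
Up to a constant factor, which we take to be $1$, we have $Q=Q_1\cdots Q_m$, where $Q_j$ is monic of degree $n_j$ with zeros in $\Delta_j$. Put
\[
\phi_j=\left|\frac{Q}{Q_jw_j}\right|,\qquad J_j=\int Q_j^2\phi_j\,d\sigma_j\,,\qquad d\rho_j=\frac{Q_j^2\phi_j\,d\sigma_j}{J_j}\,.
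\]
Then
\begin{equation}\label{error}
e_j=\pm J_j\,\frac{w_j}{QQ_j}\,\widehat\rho_j\,.
\end{equation}
Moreover, $Q_j$ is an orthogonal polynomial for $\phi_j\,d\sigma_j$, and $w_j$ is an orthogonal polynomial for $\psi_j\,d\sigma_0$, where $\psi_j=|\widehat\rho_j/(Q^\tau Q_j)|$.
\end{lem}

{\bf Proof.} Let $h$ be a polynomial of degree at most $n_j$, and put $f=hQ/w_j$. We claim that
\begin{equation}\label{liou}
\frac{h\,(Q\widehat\sigma_j-P_j)}{w_j}(z)=\int\frac{f(x)}{z-x}\,d\sigma_j(x)\,.
\end{equation}
Both sides are holomorphic off $\Delta_j$ and vanish at $\infty$. Near $\Delta_j$ their difference is
\[
\int\frac{f(z)-f(x)}{z-x}\,d\sigma_j(x)-\frac{hP_j}{w_j}(z)\,,
\]
which is holomorphic across $\Delta_j$. Liouville's theorem gives \eqref{liou}.

If $\deg h<n_j$, the left side of \eqref{liou} is $O(z^{-2})$, so $\int hQ\,w_j^{-1}d\sigma_j=0$. Hence $Q$ has at least $n_j$ zeros in each $\Delta_j$. As $\deg Q\le N$, this gives the factorization. Since $Q/(Q_jw_j)$ has constant sign on $\Delta_j$, it also gives the orthogonality of $Q_j$.

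The choice $h=Q_j$ in \eqref{liou} gives \eqref{error}. Thus $Q^{1-\tau}e_j$ is a non-zero constant multiple of $w_j\psi_j$ on $\Delta_0$, and \eqref{def} is the orthogonality of $w_j$. \hfill $\Box$

\medskip

The factor $\widehat\rho_j$ has no effect on $N$th roots. For $z\in\C\setminus\Delta_j$, let $d$ and $D$ be the least and the greatest distance from $z$ to points of $\Delta_j$, and let $x_0\in\Delta_j$ be the nearest point. Then $\operatorname{Re}\frac{z-x_0}{z-x}\ge d^2/D^2$ for $x\in\Delta_j$. Since $\rho_j$ is a probability measure,
\begin{equation}\label{cauchy}
d/D^2\le|\widehat\rho_j(z)|\le 1/d\,.
\end{equation}

For a monic polynomial $q$, let $\nu_q$ be the measure with mass $1/N$ at each of its zeros, so that $V^{\nu_q}=-\frac1N\log|q|$. If the zeros lie in a compact interval and $\nu_q\to\nu$ in the weak star sense, then $V^{\nu_q}\to V^\nu$ locally uniformly off that interval.

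\begin{lem}\label{two}
Let $\sigma\in{\bf Reg}$ have support $E$ of positive capacity, contained in a compact interval $\Delta$. Consider a sequence of triples $(N,\phi,q)$ with $N\to\infty$, where $\phi$ is positive and continuous on $\Delta$ and $q$ is a monic orthogonal polynomial for $\phi\,d\sigma$. Put $J=\int q^2\phi\,d\sigma$. Suppose that $\nu_q\to\nu\ne0$ and that $-\frac1N\log\phi\to v$ uniformly on $\Delta$.

Then $\nu$ has finite energy, $\supp\nu\subset E$, the limit $\omega=-\lim\frac1N\log J$ exists and is finite, and
\[
2V^\nu+v\le\omega\quad\text{on }\supp\nu\,,\qquad 2V^\nu+v\ge\omega\quad\text{q.e.\ on }E\,.
\]
If $E$ is an interval, the last inequality holds at all of its points.
\end{lem}

{\bf Proof.} Put $U=2V^\nu+v$, and let $\omega_-\le\omega_+$ be the lower and upper limits of $-\frac1N\log J$.

\emph{First estimate: if $x\in\supp\nu$, then $x\in E$ and $U(x)\le\omega_-$.} The zeros of $q$ are simple, and their number in any neighborhood of $x$ tends to infinity. So we can choose zeros $a<b$ of $q$ that both tend to $x$. Write $q=sr$ with $s(t)=(t-a)(t-b)$. Orthogonality of $q$ to $r$ gives $\int sr^2\phi\,d\sigma=0$, and $s\le0$ exactly on $[a,b]$. If $L$ is the length of $\Delta$, it follows that
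\[
J\le L^2\int|s|\,r^2\phi\,d\sigma=2L^2\int_{[a,b]}|s|\,r^2\phi\,d\sigma\le2L^4\sigma(\Delta)\,r(y)^2\phi(y)
\]
for some $y\in[a,b]\cap E$; this set is not empty because $J>0$. As $y\to x$, we have $x\in E$. Also $\nu_r\to\nu$, so replacing the kernel by the continuous function $\min\{M,\log\frac1{|y-t|}\}$ and letting $M\to\infty$ gives $\liminf V^{\nu_r}(y)\ge V^\nu(x)$. Applying $-\frac1N\log$ to the displayed inequality, we get $\omega_-\ge U(x)$.

\emph{Second estimate: if $g$ tends to $0$ at $x\in E$, then $U(x)\ge\omega_+$.} Let $h$ be a real polynomial, of degree $k$ say, with $0<h<e^{-v/2}$ on $\Delta$. For large $N$ we have $h^{2N}\le\phi$ on $\Delta$. Expanding $qh^N$ in the orthonormal polynomials of $\sigma$ and using the Cauchy-Schwarz inequality, we find
\[
|q(z)h(z)^N|^2\le J\sum_{i\le\deg q+kN}|\ell_i(z)|^2\,.
\]
Take $z=x+i\delta$ with $\delta>0$ small. By \eqref{reg} and $g\ge0$,
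\[
\omega_+\le2V^\nu(z)-2\log|h(z)|+2(\nu(\Delta)+k)\,g(z)\,.
\]
Since $\nu$ is carried by $\R$, we have $V^\nu(z)\le V^\nu(x)$. Letting $\delta\to0$ gives $\omega_+\le2V^\nu(x)-2\log h(x)$. By the Weierstrass theorem, $h$ can be taken arbitrarily close to $e^{-v/2}$, so $\omega_+\le U(x)$.

By (B), the second estimate applies at some point where $U$ is finite, so $\omega_+<\infty$. The first estimate now bounds $V^\nu$ on $\supp\nu$, and $\nu$ has finite energy. By (B) again, both estimates apply at $\nu$-almost every point. At such a point $\omega_+\le U(x)\le\omega_-$, which completes the proof. \hfill $\Box$

\medskip

We let matrices act on vectors of measures in the usual way. For example, $(\B^\tau\alpha)_j=\alpha_j+\tau(\alpha_1+\cdots+\alpha_m)$.

\begin{thm}\label{limit}
Let $\sigma_0,\ldots,\sigma_m\in{\bf Reg}$ and $\tau\in\{0,1\}$. Suppose that $\nu_{Q_j}\to\alpha_j$ and $\nu_{w_j}\to\beta_j$, $j=1,\ldots,m$, along a subsequence of $\Lambda$. Then $\alpha_j$ and $\beta_j$ have finite energy and are supported in $E_j$ and $E_0$, respectively. There are constants $a_j,b_j$ such that
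\begin{align}
V^{(\B\alpha)_j-\beta_j}&\le a_j\ \text{ on }\supp\alpha_j\,,&V^{(\B\alpha)_j-\beta_j}&\ge a_j\ \text{ q.e.\ on }E_j\,,\label{ca}\\
V^{2\beta_j-(\B^\tau\alpha)_j}&\le b_j\ \text{ on }\supp\beta_j\,,&V^{2\beta_j-(\B^\tau\alpha)_j}&\ge b_j\ \text{ q.e.\ on }E_0\,.\label{cb}
\end{align}
Along the subsequence,
\begin{equation}\label{ce}
\tfrac1N\log|e_j|\to V^{(\B\alpha)_j-\beta_j}-a_j
\end{equation}
locally uniformly in $\C\setminus\bigcup_k\Delta_k$.
\end{thm}

{\bf Proof.} The masses of $\alpha_j$ and $\beta_j$ are $p_j>0$ and $1+p_j$. The intervals are disjoint, so by \eqref{cauchy}
\[
-\tfrac1N\log\phi_j\to\sum_{k\ne j}V^{\alpha_k}-V^{\beta_j}\,,\qquad-\tfrac1N\log\psi_j\to-V^{(\B^\tau\alpha)_j}\,,
\]
uniformly on $\Delta_j$ and on $\Delta_0$, respectively. Lemma \ref{two}, applied to $Q_j$ and to $w_j$, gives the assertions about the measures, the relations \eqref{ca} and \eqref{cb}, and $-\frac1N\log J_j\to a_j$. Now \eqref{ce} follows from \eqref{error} and \eqref{cauchy}. \hfill $\Box$

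\medskip

{\bf Proof of Theorem \ref{linear}.} By weak star compactness, every subsequence of $\Lambda$ has a further subsequence to which Theorem \ref{limit} applies. Put $\mu_j=\alpha_j/p_j$ and $\mu_{m+j}=\beta_j/(1+p_j)$. The combined potentials of $\mu$ for $\mathcal C_{1+\tau}$ are
\begin{equation}\label{comb}
W_j^\mu=p_jV^{(\B\alpha)_j-\beta_j}\,,\qquad W_{m+j}^\mu=(1+p_j)V^{2(\B^{-\tau}\beta)_j-\alpha_j}\,.
\end{equation}
For $\tau=0$, relations \eqref{ca} and \eqref{cb}, together with (B), say that $\mu$ is an equilibrium solution for $\mathcal C_1$ with $\omega_j^\mu=p_ja_j$ for $j\le m$.

By Lemma \ref{unique}, this solution $\overline\mu$ is unique. Hence the limit in \eqref{ce} equals $\log G_j$ whatever the subsequence, and \eqref{rate} follows.

Finally, let the disk $|z|<R$ contain all the intervals. By \eqref{error} and \eqref{cauchy}, $z\,e_j(z)$ is holomorphic and has no zeros in $R\le|z|\le\infty$. The function $\log G_j$ is harmonic there, because $(\B\alpha)_j$ and $\beta_j$ have the same mass $1+p_j$. The maximum principle extends the uniform convergence of $\frac1N\log|z\,e_j(z)|$ from $|z|=R$ to $|z|\ge R$. \hfill $\Box$

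\section{Proof of Theorem \ref{nonlinear}}\label{s3}

We use the principle of domination \cite[Theorem II.3.2]{SaT}: let $\lambda$ and $\gamma$ be finite positive measures with compact support, where $\lambda$ has finite energy and the mass of $\gamma$ does not exceed that of $\lambda$. If $V^\lambda\le V^\gamma+c$ holds $\lambda$-a.e., then it holds in all of $\C$.

Let $\tau=1$, and take $\alpha$, $\beta$, and $\mu$ as in the preceding proof. The measures $\lambda=2\beta_j$ and $\gamma=(\B\alpha)_j$ have masses $2(1+p_j)$ and $1+p_j$, so the first inequality in \eqref{cb} holds everywhere. Combined with the second, it gives
\[
V^{2\beta_j-(\B\alpha)_j}=b_j\quad\text{q.e.\ on }E_0\,,\qquad j=1,\ldots,m\,.
\]
Multiply this system of equations by $\B^{-1}$. By \eqref{comb}, the result says that each $W^\mu_{m+j}$ is constant q.e.\ on $E_0$. Together with \eqref{ca}, this makes $\mu$ an equilibrium solution for $\mathcal C_2$ with $\omega_j^\mu=p_ja_j$ for $j\le m$. The last two paragraphs of the proof of Theorem \ref{linear} now apply word for word. \hfill $\Box$

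\section{Comments on Lemma \ref{unique} and on the statements}\label{s4}

{\bf Proof of Lemma \ref{unique}.} Let $\mu$ and $\mu'$ be equilibrium solutions, and put $\eta=\mu-\mu'$. By \eqref{equil} and (B),
\[
\int W_j^\mu\,d\eta_j\le0\le\int W_j^{\mu'}d\eta_j\,.
\]
Subtract, sum over $j$, and write $\mathcal C=\mathcal A^t\mathcal A$ with $\mathcal A$ real and invertible. This gives
\[
\sum_iI\big((\mathcal A\eta)_i,(\mathcal A\eta)_i\big)=\sum_{j,k}c_{j,k}I(\eta_j,\eta_k)\le0\,.
\]
Each $(\mathcal A\eta)_i$ has total mass zero, so (A) forces $\mathcal A\eta=0$. Thus $\mu=\mu'$. The constants $\omega_j^\mu=\int W_j^\mu\,d\mu_j$ agree as well. \hfill $\Box$

\medskip

When $E_k=\Delta_k$ for all $k$, our proof gives \eqref{equil} with no exceptional points. That is, $W_j^{\overline\mu}=\omega_j^{\overline\mu}=\min_{F_j}W_j^{\overline\mu}$ on $\supp\overline\mu_j$, which is the definition of $\overline\mu$ in \cite{BLM}.

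In \cite{BLM} the equilibrium problem is posed on the intervals $\Delta_k$ even if the supports are smaller. This cannot be correct in general, because enlarging $\Delta_0$ leaves the approximants unchanged but would change $G_j$. Indeed, let $E_0$ be an interval. The domination argument of Section \ref{s3}, which is valid for both values of $\tau$, shows that $V^{2\beta_j-(\B^\tau\alpha)_j}$ attains its global maximum at every point of $E_0$. This function is subharmonic and non-constant off $\supp\beta_j$, so $\supp\beta_j=E_0$. Since $G_j$ determines $\beta_j$, different intervals give different functions $G_j$.

The limit \eqref{rate} is also stated in \cite{BLM} on compact sets that may contain $\infty$. There $e_{\n,j}(\infty)=0$ while $G_j(\infty)>0$, which is why the factor $z$ is needed.

\end{document}
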